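# Exact spectrum of gravitational waves in Krein space quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the power spectrum of gravitational waves in Krein space quantization for a general inflationary history, with both the positive and the negative norm modes solving the field equation. We prove that the variance of the field, as a function of time, determines the spectrum uniquely, and we give the spectrum explicitly. Slow-roll and power-law inflation follow as special cases, with error bounds. The results replace the Gaussian spectrum previously proposed for this quantization.

*PACS numbers*: 04.62.+v, 03.70.+k, 98.80.-k, 04.30.-w

## 1 Introduction

This paper determines the Krein space spectrum of gravitational waves without a slow-roll approximation. In Hilbert space quantization the leading result is [1]
$$P_\psi=\left(\frac{H}{2\pi}\right)^2_{aH=k}.\tag{1}$$
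In Krein space quantization [2], with both sets of modes on the same background, Mohsenzadeh, Sojasi and Yusofi [3] give
$$P_\psi=\frac{H}{4\pi^2}\,k\,e^{-k^2/\pi H^2}\tag{2}$$
for slow-roll and power-law inflation. This formula comes from [4] and is still quoted for this scheme in [5].

In [4] the variance is identified with the modulus of the real part of the Feynman function at coincident points. This is $R/96\pi$, where $R$ is the scalar curvature, and it equals $H^2/8\pi$ in de Sitter space. The function (2) is then inferred from the value of $\int P_\psi\,dk/k$. One integral, however, does not fix a function.

We show that the field equation supplies the missing information. The variance fixes the spectrum, which is given by (23) for a general variance and by (26) for $R/96\pi$. It differs from (2) even in de Sitter space.

The method adapts the contour proof of completeness of squared eigenfunctions [6, 7], and the sum rule obeyed by (26) is a form of the Deift–Trubowitz trace formula [8]. The Schrödinger results in [7, 8] assume potentials that decay faster than inflation allows, so we prove the required estimates here. Other trace formulas hold for general potentials [9]. Scattering methods have also been used, in the Hilbert vacuum, to reconstruct inflation [10] and to bound graviton production [11].

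Section 2 fixes the definitions. Section 3 contains the general calculation and Section 4 the special cases. Section 5 concludes.

## 2 Definition of the power spectrum

We set $c=\hbar=8\pi G=1$. A prime denotes $d/d\eta$ and a bar denotes complex conjugation. The perturbed metric is
$$ds^2=a^2(\eta)\left[d\eta^2-(\delta_{ij}+2h_{ij})dx^idx^j\right],\tag{3}$$
$$h_{ij}=\int\frac{d^3k}{(2\pi)^{3/2}}\sum_{\lambda=1}^2\psi_{\mathbf k,\lambda}(\eta)\,e_{ij}(\mathbf k,\lambda)\,e^{i\mathbf k\cdot\mathbf x},\tag{4}$$
with orthonormal transverse traceless tensors $e_{ij}$. The spectrum and the variance of one polarization are defined by
$$\langle\psi_{\mathbf k,\lambda}\psi^\dagger_{\mathbf l,\lambda}\rangle=\frac{2\pi^2}{k^3}P_\psi(k,\eta)\,\delta^3(\mathbf k-\mathbf l),\qquad \sigma^2(\eta)=\int_0^\infty P_\psi\,\frac{dk}{k}.\tag{5}$$
We write $\langle\eta\rangle=1+|\eta|$ and
$$\mathcal H=aH,\qquad \epsilon=-\frac{\dot H}{H^2},\qquad V=\frac{a''}{a}=(2-\epsilon)\mathcal H^2=\frac{a^2R}{6}.\tag{6}$$

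The scale factor is smooth on $-\infty<\eta<\infty$, with $a>0$ and $a'>0$. We make two further assumptions.

- The universe inflates for $\eta\le\eta_e$. There $\epsilon\le\epsilon_0<1$, and $\epsilon$ and its first three derivatives with respect to $\ln a$ are bounded. They need not be small.
- The universe is eventually radiation dominated: $V=0$ for $\eta\ge\eta_r$.

The history between $\eta_e$ and $\eta_r$ is arbitrary and may be arbitrarily long.

Below, $C$ denotes a positive constant independent of $k$ and of the time arguments. From $(1/\mathcal H)'=-(1-\epsilon)$ we get
$$\mathcal H\le \frac{C}{\langle\eta\rangle},\qquad |V^{(j)}|+|(\mathcal H^2)^{(j)}|\le\frac{C}{\langle\eta\rangle^{2+j}}\quad(0\le j\le3).\tag{7}$$
The function $I(\eta)=\int_\eta^\infty d\xi/a^2(\xi)$ satisfies
$$C^{-1}\langle\eta\rangle\le a^2I\le C\langle\eta\rangle,\qquad (aI)(\xi)\le C\,(aI)(\eta)\quad\text{for }\eta\le\xi.\tag{8}$$
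Indeed, $a^2I=a/a'$ for $\eta\ge\eta_r$. In the past, the upper bound holds because $a$ increases, and the lower bound because $a$ changes by a bounded factor on $[\eta,\eta/2]$. The last inequality follows because $\langle\eta\rangle/a$ decreases for $\eta\le0$ and lies between positive constants for $\eta\ge0$.

## 3 Calculation in Krein space quantization

**The field.** Following [2, 3], we write
$$a\psi_{\mathbf k,\lambda}=\upsilon_p\,c(\mathbf k,\lambda)+\bar\upsilon_p\,c^\dagger(-\mathbf k,\lambda)+\upsilon_n\,b(\mathbf k,\lambda)+\bar\upsilon_n\,b^\dagger(-\mathbf k,\lambda).\tag{9}$$
Here $[c,c^\dagger]=\delta$ and $[b,b^\dagger]=-\delta$, the other commutators vanish, and $c$ and $b$ annihilate the vacuum. The symmetrized two-point function and the spectrum are
$$S_k(\eta,\xi)=\mathrm{Re}\left[\upsilon_p(\eta)\bar\upsilon_p(\xi)-\upsilon_n(\eta)\bar\upsilon_n(\xi)\right],\qquad P_\psi=\frac{k^3S_k(\eta,\eta)}{2\pi^2a^2}.\tag{10}$$

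We call the vacuum *admissible* if its modes, taken measurable in $k$, satisfy three conditions.

**(K1)** Both modes solve the field equation
$$\upsilon''+(k^2-V)\upsilon=0,\tag{11}$$
and the commutator is canonical: $w(\upsilon_p)-w(\upsilon_n)=i$, where $w(u)=u\bar u'-\bar uu'$.

**(K2)** The vacuum energies of the two sectors cancel initially:
$$|\upsilon_p'|^2+k^2|\upsilon_p|^2-|\upsilon_n'|^2-k^2|\upsilon_n|^2\to0\qquad(\eta\to-\infty).$$

**(K3)** No renormalization is needed: for each $\eta_1$, the function $m(k)=\sup_{\eta\le\eta_1}a^2|P_\psi|$ satisfies $\int_0^\infty m\,dk/k<\infty$.

Reference [3] imposes a stronger form of (K2), namely $\upsilon_n=\bar\upsilon_p$. By (10), that choice gives $P_\psi\equiv0$. It must therefore be relaxed if the variance is to be nonzero.

Let $f_\pm$ be the Jost solutions of (11), with $f_\pm\sim e^{\pm ik\eta}$ as $\eta\to\pm\infty$. Since $V$ is integrable, the usual Volterra iteration defines them for $\mathrm{Im}\,k\ge0$, $k\ne0$. They are continuous there and analytic for $\mathrm{Im}\,k>0$, and
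$$\left|e^{\mp ik\eta}f_\pm-1\right|+\left|\frac{e^{\mp ik\eta}f_\pm'}{ik}\mp1\right|\le2\left(e^{\omega_\pm}-1\right),\qquad \omega_\pm=\frac1{|k|}\left|\int_\eta^{\pm\infty}|V|\,d\xi\right|.\tag{12}$$
For $k>0$, $f_-/\sqrt{2k}$ is the Bunch–Davies mode. Its Hilbert space spectrum is $P_H=k^2|f_-|^2/4\pi^2a^2$.

By (K1), $S_k$ is a real symmetric solution of (11) in each argument. Hence
$$2kS_k=n_k\,\mathrm{Re}\,[f_-(\eta)\bar f_-(\xi)]+\mathrm{Re}\,[\gamma_kf_-(\eta)f_-(\xi)]$$
with $n_k$ real and $\gamma_k$ complex. The limit in (K2) is $kn_k$, so
$$S_k(\eta,\xi)=\frac1{2k}\mathrm{Re}\left[\gamma_kf_-(\eta)f_-(\xi)\right].\tag{13}$$

Conversely, every $\gamma_k$ occurs. Put $\rho^2=\frac12\left(1+\sqrt{1+|\gamma_k|^2}\right)$ and $\zeta=\bar\gamma_k/2\rho$, so that $\rho^2-|\zeta|^2=1$. The modes
$$\upsilon_p=\frac{\rho f_-+\zeta\bar f_-}{2\sqrt k},\qquad \upsilon_n=\frac{\rho\bar f_--\bar\zeta f_-}{2\sqrt k}\tag{14}$$
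have $w=\pm i/2$ and give (13). It remains to determine $\gamma_k$.

**Infrared estimate.** Define $W=f_-'f_+-f_-f_+'$ and the symmetric Green function
$$G(k;\eta,\xi)=\frac{f_-(\eta)f_+(\xi)}{W}\qquad(\eta\le\xi).\tag{15}$$
Although $f_-$ is singular at $k=0$, we shall show that
$$|G(k;\eta,\xi)|\le C\min\left(\langle\eta\rangle,\langle\xi\rangle,|k|^{-1}\right)\qquad(\mathrm{Im}\,k\ge0,\ k\neq0).\tag{16}$$

The functions $\psi_\pm=f_\pm/a$ solve $(a^2\psi')'=-k^2a^2\psi$. Therefore
$$\left[\mathrm{Im}(\bar ka^2\bar\psi\psi')\right]'=-\mathrm{Im}\,k\;a^2E[\psi],\qquad E[\psi]=|\psi'|^2+|k|^2|\psi|^2.$$
For $\mathrm{Im}\,k>0$, the bracket formed from $\psi_\pm$ tends to zero at $\pm\infty$. For real $k$ it equals $\pm k^2$. In both cases
$$\mathrm{Im}(\bar k\bar\psi_+\psi_+')>0>\mathrm{Im}(\bar k\bar\psi_-\psi_-'),\tag{17}$$
so $W\ne0$. By (12), uniformly in $\eta$ and $\xi$,
$$G=\frac{i}{2k}e^{ik|\eta-\xi|}\left[1+O(|k|^{-1})\right]\qquad(|k|\to\infty).\tag{18}$$
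Together with (12) and the continuity of $W$, this proves (16) outside any neighbourhood of $k=0$.

For small $|k|$, put $\ell=X/|k|$. By (7) and (12) we can fix $X$ so large that, at $\eta=-\ell$,
$$|f_-|\ge C^{-1},\qquad |n-1|\le\tfrac12,\quad\text{where } n=\frac{i\psi_-'}{k\psi_-}.$$
Every solution obeys $E'=2\,\mathrm{Re}[(|k|^2-k^2)\psi\bar\psi']-4\mathcal H|\psi'|^2$. Hence
$$E'\le2|k|E,\qquad -2|k|\,a^4E\le(a^4E)'\le(2|k|+4\mathcal H)\,a^4E.\tag{19}$$

At $\eta=\ell\ge\eta_r$ we have $f_+=e^{ik\eta}$, so $a^4E[\psi_+]\le C$ and $|\psi_+|\le1/a=a'I$. Integrating backwards with (19) gives
$$a^2|\psi_+'|\le C,\qquad|\psi_+|\le CI\qquad\text{on }[-\ell,\ell].\tag{20}$$

Next we bound $E[\psi_+]$ from below. By (8) and (20), $(a^2\psi_+')'=O(|k|^2\langle\eta\rangle)$ on this interval. Also $a^2\psi_+'\to-a'(\eta_r)$ at $\eta_r$ as $k\to0$. So there is a fixed $x_0\in(0,X)$ such that $|a^2\psi_+'|\ge a'(\eta_r)/2$ at $\eta=-x_0/|k|$, for all small $|k|$. Between $-\ell$ and this point $\mathcal H\le C|k|$. Then (19) gives $a^4E[\psi_+]\ge C^{-1}$ at $-\ell$.

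At $-\ell$ write $A=ika^2\psi_+$ and $Z=a^2\psi_+'$, so that $W=-\psi_-(nA+Z)$. By (17), $\mathrm{Re}(Z\bar A)\ge0$. It follows that $|A|\le2|nA+Z|$, and then $|Z|\le4|nA+Z|$. Since $|A|^2+|Z|^2=a^4E[\psi_+]$, we obtain $|\psi_-(-\ell)|\le C|W|$. The first inequality of (19) now gives
$$|\psi_-|+|\psi_-'|/|k|\le C|W|\qquad\text{on }[-\ell,\ell].\tag{21}$$

Let $\eta^*$ be the point of $[-\ell,\ell]$ nearest to $\eta$. Then, on the whole line,
$$|f_-(\eta)|\le C|W|\,a(\eta^*)\,e^{\eta\,\mathrm{Im}\,k},\qquad |f_+(\xi)|\le C\,(aI)(\xi^*)\,e^{-\xi\,\mathrm{Im}\,k}.$$
Inside the interval these are (20) and (21). For $f_-$ on the left and $f_+$ on the right they follow from (12), because $|W|a(-\ell)\ge C^{-1}$ and $aI$ is constant after $\eta_r$.

For the other two half-lines, (7), (8), (20) and (21) show that $f_\pm'/|k|$ obeys the same bound as $f_\pm$ at the endpoints. Since $|k|^{-1}\int_{|\eta|>\ell}|V|\le C$, Gronwall's inequality carries the bounds outwards.

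Thus $|G|\le Ca(\eta^*)(aI)(\xi^*)$ for $\eta\le\xi$. By (8) and the monotonicity of $a$, this is at most $C\min(\langle\eta^*\rangle,\langle\xi^*\rangle)$. This proves (16).

**Uniqueness.** Suppose that two admissible vacua have the same variance at all times, and let $S_k$ be the difference of their two-point functions. It has the form (13) and obeys the bound in (K3). Letting $\eta\to-\infty$ in (13) gives $k^2|\gamma_k|\le4\pi^2m(k)$.

For fixed $\eta_1$ and $D$ we have
$$k^2|S_k(\eta,\xi)|\le C\,m(k)/k\qquad(\eta,\xi\le\eta_1,\ |\eta-\xi|\le D).\tag{22}$$
For $k\ge1$ this follows from $|f_-|\le C$.

For $k\le1$ we use the boundedness of $V$. There is a fixed small $h>0$ such that all solutions of (11) satisfy $u(\eta-2h)=c_1u(\eta)+c_2u(\eta-h)$, with $c_1$ close to $-1$ and $c_2$ close to $2$, uniformly in $k$ and $\eta$. Expanding $S_k(\eta-2h,\eta-2h)$ then bounds $S_k(\eta,\eta-h)$ by three diagonal values. Finally, $u(\xi)$ is a bounded combination of $u(\eta)$ and $u(\eta-h)$, which gives (22).

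It follows that $T(\eta,\xi)=\int_0^\infty k^2S_k\,dk$ is continuous and bounded on the strips in (22). It vanishes at $\eta=\xi$ by assumption. It also tends to zero as $\eta,\xi\to-\infty$ with $\eta-\xi$ fixed. To see this, use dominated convergence to replace $f_-(\eta)f_-(\xi)$ by $e^{-ik(\eta+\xi)}$, and apply the Riemann–Lebesgue lemma to the integrable function $k\gamma_k$.

Put $\eta=s+v$ and $\xi=s-v$. Equation (11) gives $\partial_s\partial_vS_k=[V(s+v)-V(s-v)]S_k$. Integrate over $[s_0,s]\times[0,v]$ and over $k^2dk$, and let $s_0\to-\infty$. In the new variables,
$$T(s,v)=\int_0^v d\tilde v\int_{-\infty}^s d\tilde s\,\left[V(\tilde s+\tilde v)-V(\tilde s-\tilde v)\right]T(\tilde s,\tilde v).$$
So $M(v)=\sup_{s\le s_1}|T(s,v)|$ obeys $M(v)\le2\|V\|_{L^1}\int_0^vM$. Gronwall's inequality gives $T\equiv0$.

Now fix $\xi$ and put $U(\eta,r)=\int_0^\infty k^2S_k(\eta,\xi)\cos kr\,dk$. Each integrand solves $(\partial_r^2-\partial_\eta^2+V)u=0$ and has zero $r$-derivative at $r=0$. Apply d'Alembert's formula to it and integrate over $k$, using (22). Since $U(\eta,0)=T=0$, we get
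$$U(\eta,r)=-\frac12\int_0^rd\tilde r\int_{|\tilde\eta-\eta|\le r-\tilde r}V(\tilde\eta)\,U(\tilde\eta,\tilde r)\,d\tilde\eta.$$
Iteration on compact triangles gives $U\equiv0$. The cosine transform is injective on $L^1$, so $S_k=0$ for almost every $k$.

**Existence.** Let $q=a^2\sigma^2$ be a prescribed real $C^3$ function. We call it *decaying* if $q\to0$ at $\pm\infty$, $q'''$ is integrable, and
$$\|q\|=\int\langle\xi\rangle\,|q'(\xi)|\,d\xi<\infty.$$
Then $q'$ and $q''$ also tend to zero at $\pm\infty$. By (7), every constant linear combination of $H^2$ and $\dot H$ gives a decaying $q$. This includes $\sigma^2=R/96\pi$ and $\sigma^2=H^2/8\pi$.

Put $g=f_+/W$ and choose $\gamma_k=-16\pi iB(k)$, with $B$ defined below. Then (10) and (13) give
$$\boxed{P_\psi(k,\eta)=\frac{4k^2}{\pi a^2}\,\mathrm{Im}\left[B(k)\,f_-^2(\eta)\right],\qquad B(k)=\int_{-\infty}^{\infty}(a^2\sigma^2)'(\xi)\,g^2(\xi)\,d\xi.}\tag{23}$$
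We must verify (K3) and compute the variance. For $\mathrm{Im}\,k\ge0$, $k\ne0$, define
$$\Phi(k)=\int_\eta^\infty q'(\xi)\,G(\eta,\xi)^2d\xi+\int_{-\infty}^\eta q'(\xi)\left[2G(\eta,\eta)G(\xi,\xi)-G(\eta,\xi)^2\right]d\xi.\tag{24}$$
For $\xi<\eta$ the square bracket equals
$$f_-^2(\eta)g^2(\xi)-\left[f_-(\eta)g(\xi)-f_-(\xi)g(\eta)\right]^2.$$
The expression being squared solves (11) in $\eta$, with value $0$ and derivative $1$ at $\eta=\xi$. It is therefore real for real $k$. Hence $\mathrm{Im}\,\Phi=\mathrm{Im}(Bf_-^2)$, and (16) gives
$$|P_\psi(k,\eta)|\le C\,\|q\|\,\frac{k^2}{a^2}\min\left(\langle\eta\rangle,k^{-1}\right).\tag{25}$$

For large $k$, note that $z=g^2$ solves $z'''+4(k^2-V)z'-2V'z=0$. Multiplying by $q$ and integrating by parts gives
$$4k^2B=-\int\left(q'''-4Vq'-2V'q\right)g^2\,d\xi.$$
Since $|g|\le C/k$ for $k\ge1$, we have $B=O(k^{-4})$. With (25) this gives $a^2|P_\psi|\le C\min(k,k^{-2})$ for all $\eta$, which proves (K3).

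The function $\Phi$ is analytic in the upper half-plane and continuous up to the real axis away from $0$. It is bounded near $0$ by (16), and $\Phi(-k)=\overline{\Phi(k)}$ for real $k$. By (18),
$$k^2\Phi=-\frac{q(\eta)}2-\frac14\int\mathrm{sgn}(\xi-\eta)\,q'(\xi)\,e^{2ik|\xi-\eta|}d\xi+O(|k|^{-1}).$$
On $k=\Lambda e^{i\theta}$, $0<\theta<\pi$, this tends boundedly to $-q/2$ as $\Lambda\to\infty$. Cauchy's theorem on the half-disc then gives
$$2i\int_0^\infty k\,\mathrm{Im}\,\Phi\,dk=-i\lim_{\Lambda\to\infty}\int_0^\pi k^2\Phi\,d\theta=\frac{i\pi}2\,q(\eta).$$
This says that $\int_0^\infty P_\psi\,dk/k=q/a^2$. We have proved the following.

**Theorem 1.** *An admissible Krein vacuum has its spectrum determined, for almost every $k$, by the function $\sigma^2(\eta)$. Every variance with decaying $a^2\sigma^2$ is realized by an admissible vacuum. Its modes may be taken as (14), its spectrum is (23), and (25) holds with $C$ depending only on the background.*

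The Gaussian (2) is not the spectrum of any admissible vacuum. By (13), an admissible spectrum at fixed $k$ either vanishes or changes sign infinitely often as $\eta\to-\infty$, whereas (2) is positive. Moreover, (2) is linear in $k$ at small $k$, while the spectrum with the same variance is $O(k^2)$.

**The covariant variance.** Now take the value $\sigma^2=R/96\pi$ prescribed in [4], so that $q=V/16\pi$. Define the Bogoliubov coefficients by $f_-=\alpha e^{-ik\eta}+\beta e^{ik\eta}$ for $\eta\ge\eta_r$. Then
$$|\alpha|^2-|\beta|^2=1,\qquad W=-2ik\alpha,\qquad f_+=\alpha\bar f_--\bar\beta f_-.$$
Equation (11) gives $V'f_+^2=-[f_+'^2+(k^2-V)f_+^2]'$. The bracket vanishes at $+\infty$ and tends to $-4k^2\alpha\bar\beta$ at $-\infty$. Hence $B=\bar\beta/(16\pi\alpha)$. Since $G(\eta,\eta)=\frac i{2k}\left[|f_-|^2-(\bar\beta/\alpha)f_-^2\right]$, formula (23) becomes
$$\boxed{P_\psi=\frac{k^2}{4\pi^2a^2}\,\mathrm{Im}\left[\frac{\bar\beta}{\alpha}f_-^2\right]=\frac{k^3}{2\pi^2a^2}\,\mathrm{Re}\,G(k;\eta,\eta).}\tag{26}$$

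Let $k\to0$ at fixed $\eta$. Continuity of $f_+$ in $k$ gives $\psi_+\to a'(\eta_r)I$ and $a^2\psi_+'\to-a'(\eta_r)$. Divide $W=a^2(\psi_-'\psi_+-\psi_-\psi_+')$ by $W$ and use (21). This gives $\psi_-/W\to1/a'(\eta_r)$, and therefore $G(\eta,\eta)\to a^2I$.

For $\eta\ge\eta_r$, (15) gives $G(\eta,\eta)=\frac i{2k}\left[1+(\beta/\alpha)e^{2ik\eta}\right]$. Since $|\beta|<|\alpha|$, we obtain the second result.

**Theorem 2.** *The admissible spectrum with variance $R/96\pi$ is (26). It satisfies $|P_\psi|<P_H$ for all $k$ and $\eta$. At each time,*
$$\lim_{k\to0}\frac{P_\psi(k,\eta)}{k^3}=\frac1{2\pi^2}\int_\eta^\infty\frac{d\xi}{a^2(\xi)}.\tag{27}$$
*For $\eta\ge\eta_r$,*
$$P_\psi=-\frac{k^2}{4\pi^2a^2}\,\mathrm{Im}\left[\frac\beta\alpha e^{2ik\eta}\right],\qquad|P_\psi|<\frac{k^2}{4\pi^2a^2}.\tag{28}$$

## 4 Special cases

Both cases use a reference background with constant $\epsilon=\epsilon_*\in[0,1)$. On it, put
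$$\nu=\frac12+\frac1{1-\epsilon_*},\qquad\tau=\frac1{(1-\epsilon_*)aH},\qquad x=k\tau.$$
Then $\tau'=-1$, $V=(\nu^2-\frac14)/\tau^2$, and $f_-=\sqrt{\pi x/2}\,H^{(1)}_\nu(x)$ up to a constant phase. The solution that decays as $\tau\to0$ is $\sqrt\tau J_\nu(x)$. Using it in place of $f_+$ in (15) gives, at equal times,
$$G_*=\frac{i\pi}2\,\tau H_\nu^{(1)}(x)J_\nu(x),\qquad\mathrm{Re}\,G_*=-\frac\pi2\,\tau J_\nu(x)Y_\nu(x).\tag{29}$$

### 4.1 Slow-roll approximation

Take $\sigma^2=R/96\pi$, and suppose that $|\epsilon-\epsilon_*|\le\Delta$ for $\eta\le\eta_e$. Consider a time $\eta_0<\eta_e$ and modes with $K^{-1}\le k/aH\le K$ at that time, for fixed $K$.

Choose comoving units with $\mathcal H(\eta_0)=1$ and put $y=1/\mathcal H$, so that $dy=-(1-\epsilon)d\eta$. The value $y_e=(aH)_0/(aH)_e$ is exponentially small in the number of remaining e-folds. We take $\Delta$ and $y_e$ small, and compare with the reference background that has the same $\mathcal H$ at $\eta_0$.

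For $\eta\le\eta_0$, the two functions $y$ differ by at most $\Delta\,(\eta_0-\eta)$. The two potentials $V=(2-\epsilon)/y^2$ therefore differ by $O(\Delta)(1+\eta_0-\eta)^{-2}$. The Volterra equation for $f_-$ then shows that $f_-$ and $f_-'$ at $\eta_0$ are within $O(\Delta)$ of their reference values.

For $\eta\ge\eta_0$, put $\chi=a^2\psi_+$ and $Z=a^2\psi_+'$, rescaled so that $Z(\eta_e)=-1$. The ratio $\mathcal H\psi_+/\psi_+'$ at $\eta_e$ has a finite limit as $k/\mathcal H(\eta_e)\to0$. Hence $\chi_e=\chi(\eta_e)=O(y_e)$. On $y_e\le y\le1$ the field equation reads
$$\chi(y)=\frac{a^2(y)}{a^2(y_e)}\chi_e-\int_{y_e}^y\frac{a^2(y)}{a^2(s)}\,\frac{Z(s)\,ds}{1-\epsilon},\qquad Z(y)=-1+k^2\int_{y_e}^y\frac{\chi(s)\,ds}{1-\epsilon}.$$
Here $a^2(y)/a^2(s)=(s/y)^\mu$ with $\mu=2/(1-\epsilon_*)+O(\Delta)$. The kernels are thus bounded and uniformly within $O(\Delta)$ of the reference kernels.

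The decaying reference solution solves the same system with $\epsilon=\epsilon_*$ and with $y_e$ and $\chi_e$ set to zero. By Gronwall's inequality, $\chi$ and $Z$ at $\eta_0$ are within $O(\Delta+y_e)$ of their reference values.

At $\eta_0$ we have
$$G=\frac{f_-\chi}{(f_-'-f_-)\chi-f_-Z}.$$
The reference denominator is bounded away from zero for $K^{-1}\le k\le K$, because $H_\nu^{(1)}$ and $J_\nu$ are independent. So $G=G_*+O(\Delta+y_e)$, and (26) gives
$$P_\psi=-\frac{(1-\epsilon_*)^2H^2}{4\pi}\,x^3J_\nu(x)Y_\nu(x)+H^2\,O(\Delta+y_e),\qquad x=\frac{k}{(1-\epsilon_*)aH}.\tag{30}$$
The implied constant depends only on $K$, $\epsilon_*$ and the history after $\eta_e$. No derivative of $\epsilon$ enters it.

In particular, suppose that $0\le\epsilon\le\epsilon_0\ll1$ and take $\epsilon_*=0$. Then, with $x=k/aH$,
$$P_\psi=\left(\frac H{2\pi}\right)^2\left[(1-x^2)\sin2x-2x\cos2x+O(\epsilon_0+y_e)\right].\tag{31}$$
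This replaces (2) for slow-roll inflation. As a check, the Abel-summed integral of the leading term over $dx/x$ is $(H/2\pi)^2\cdot\pi/2=H^2/8\pi$.

### 4.2 Power-law inflation

Let $a\propto t^p$ with $p>1$ for $\eta\le\eta_e$. Then $\epsilon_*=1/p$ and $\nu=\frac32+\frac1{p-1}$. A de Sitter stage is the case $\nu=\frac32$.

Here we allow any variance with decaying $q$ for which $\sigma^2/H^2$ is constant during this stage. Both $R/96\pi$ and $H^2/8\pi$ qualify. Write $q=\kappa V+q_1$, where $q_1=0$ for $\eta\le\eta_e$ and $\kappa$ is the constant value of $a^2\sigma^2\tau^2/(\nu^2-\frac14)$. For $\eta\le\eta_e$, put $Q=f_-^2(\eta)/f_-^2(\eta_e)$.

The functions $G(\eta,\eta)/f_-(\eta)$ and $G_*/f_-$ solve (11) and have the same Wronskian with $f_-$. They therefore differ by a multiple of $f_-$, so $G-G_*=Q\,(G-G_*)_{\eta_e}$. Since (23) is linear in $q$, we have exactly
$$P_\psi=\frac{8\kappa k^3}{\pi a^2}\,\mathrm{Re}\left[G_*+Q\,(G-G_*)_{\eta_e}\right]+\frac{4k^2}{\pi a^2}\,\mathrm{Im}\left[Q\int_{\eta_e}^\infty q_1'(\xi)\,G(\eta_e,\xi)^2d\xi\right].$$

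By (16) and (29), the terms containing $Q$ are bounded by
$$\frac{Ck^2|Q|}{a^2}=\frac{4\pi^2C\,P_H}{|f_-(\eta_e)|^2}.$$
The function $H_\nu^{(1)}$ has no positive zeros, and its limits at small and large argument give $|f_-(\eta_e)|^{-2}\le C(k\tau_e)^{2\nu-1}$. Therefore, uniformly in $k>0$ and $\eta\le\eta_e$,
$$P_\psi=-\frac{4\sigma^2}{\nu^2-\frac14}\,x^3J_\nu(x)Y_\nu(x)+O\!\left((k\tau_e)^{2\nu-1}\right)P_H.\tag{32}$$

The factor $(k\tau_e)^{2\nu-1}$ is $O(e^{-2N})$ for a mode that leaves the Hubble radius $N$ e-folds before $\eta_e$. Thus the leading term is independent of how inflation ends. Its shape is the same for all these variances and, unlike (2), depends on $p$.

## 5 Conclusion

Under (K1)–(K3), the variance determines the Krein space spectrum of gravitational waves, and (23) gives that spectrum for a general inflationary history. The mode integrals converge absolutely in both the infrared and the ultraviolet, so no subtraction is needed. The slow-roll and power-law spectra are (30)–(32).

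The variance is an input here, as it is in [4]. The resulting spectrum is not positive, which an indefinite metric permits, and it depends on the whole expansion history. Schemes in which the negative norm modes solve the equation of a different background [4, 5, 12] do not satisfy (K1) and are not covered.

With the variance $R/96\pi$, the plateau (1) is replaced by the $k^3$ law (27). In the final radiation era the power is below the flat-space zero-point level at every wavenumber, whatever the model of inflation. This prescription therefore leaves no amplified background of relic gravitational waves.
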